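\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\ii{\sqrt{-1}}
\newcommand\g{\mathfrak g}
\newcommand\gout{\mathfrak g_{\mathrm{out}}}
\newcommand\M{\mathcal M}
\newcommand\OS{\mathcal O_S}
\newcommand\sCC{\mathcal{CC}}
\newcommand\sCB{\mathcal{CB}}
\newcommand\NO[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Sugawara field on twisted coinvariants]
{The Sugawara field on twisted conformal coinvariants\\
and the elliptic KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuroki and Takebe proved that the sheaves of conformal coinvariants and
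conformal blocks of the twisted WZW model on elliptic curves carry flat
connections, which for Weyl modules are Etingof's elliptic
Knizhnik-Zamolodchikov equations. We give a short proof. Two applications
of the Ward identity show that, on the coinvariants of any smooth module,
the Sugawara field is the Laurent expansion of an explicit elliptic
function. The existence of the connections and their explicit form then
follow by taking residues. At the critical level the same identity gives
the XYZ Gaudin model.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this note is the twisted Wess-Zumino-Witten (WZW) model of
Kuroki and Takebe \cite{KT}, which is built on a flat $sl_N$-bundle over
the family of pointed elliptic curves. Their main theorem concerns levels
$k\ne-N$ and has two parts.
\begin{enumerate}
\item[(A)] For arbitrary smooth modules of level $k$, the Sugawara action
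of vector fields induces flat connections on the sheaf of conformal
coinvariants and on the sheaf of conformal blocks
(\cite[Theorem 5.1]{KT}).
\item[(B)] For Weyl modules these connections are given by the elliptic
Knizhnik-Zamolodchikov (KZ) operators of Etingof \cite{E}, including the
operator in the direction of the modulus (\cite[Theorem 5.9]{KT}).
\end{enumerate}
We prove both parts, with no additional hypothesis, from one congruence:
\begin{equation}\label{intro}
  \rho_i(S(x))\,v\equiv H(z_i+x)\,v .
\end{equation}
Here $\rho_i(S(x))$ is the Sugawara field at the marked point $z_i$, the
vector $v$ is arbitrary, $\equiv$ is equality in the coinvariants, and
$H(u)v$ is an explicit finite sum of elliptic functions of $u$ with
vector coefficients. The main point of (A), that vector fields along the
fibers act by zero, becomes the residue theorem. Part (B) becomes the
evaluation of three residues.

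Let us compare this with the earlier proofs. In \cite{KT}, correlation
functions in the style of Tsuchiya, Ueno and Yamada \cite{TUY} handle
conformal blocks but do not reach the coinvariants. For the latter, the
Sugawara operators are re-expanded in Tsuchimoto's good dual frames
\cite{Ts} and the normal ordering corrections are summed. What remains is
cancelled by a theta identity, proved from the absence of modular forms
of weight two. Part (B) then takes a further calculation in four cases.
The shortest general construction of the WZW connection that we know is
Looijenga's \cite[\S3]{L1}, \cite{L2}, which uses residue duality in a
completed enveloping algebra. Twisted models on general curves are
treated by Szczesny \cite{Sz}, Damiolini \cite{D} and Hong and Kumar
\cite{HK}. These theories produce projectively flat connections or
twisted $\mathcal D$-modules. To obtain (A) and (B) along such lines one
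must still determine the scalar terms and compute the operators. The
congruence \eqref{intro} settles existence, the scalar and the formula
together. Its proof uses no auxiliary marked points, topological dual
bases, duality theorem or modular forms.

The ingredients have a history. Deriving differential equations by
applying Ward identities to a product of two currents is the method of
Knizhnik and Zamolodchikov \cite{KZ} and, on the torus, of Bernard
\cite{B}. The link between the Sugawara field and the Gaudin Hamiltonians
is due to Feigin, Frenkel and Reshetikhin \cite{FFR}, and \cite[\S2]{KT}
contains \eqref{intro} for top vectors of Weyl modules at the critical
level. The closest formula away from the critical level is Felder's
\cite{F}. It expresses the non-twisted connection through the square of
an $\ell$-operator, with corrections read off from the Laurent expansion
of an $r$-matrix. Our contribution is the observation that in the twisted
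model such a formula has a direct proof of a few lines, valid for every
vector of every smooth module, so that it can be used to construct the
connection as well as to compute it.

The note is arranged as follows. In \S\ref{s:sheaves} we recall the
model, and in \S\ref{s:sugawara} we prove \eqref{intro}. As a by-product
we recover the critical level theorem of \cite{KT} in
\S\ref{s:critical}, which is not used afterwards. Parts (A) and (B) are
Theorems \ref{thm:A} and \ref{thm:B}. Appendix \ref{s:theta} deals with
theta functions. Besides elementary facts on elliptic and theta
functions, we quote only the Poincar\'e-Birkhoff-Witt (PBW) theorem and
the Sugawara commutation relations \eqref{SA}, \eqref{SS}. Two routine
steps, Proposition \ref{prop:weyl} and Lemma \ref{lem:rep}, are
essentially as in \cite{KT}, and we include their proofs.

\section{Sheaves of coinvariants of the twisted model}
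\label{s:sheaves}

This section states the definitions of \cite{KT} in coordinates.

\subsection{The twisted Lie algebra}

Fix $N\ge2$ and $L\ge1$. Let $\g=sl_N(\C)$ with the form $(A|B)=\tr AB$,
and put $\varepsilon=e^{2\pi\ii/N}$. Let $\alpha$ be the permutation
matrix with $\alpha_{r,r+1}=1$ (indices mod $N$) and let
$\beta=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{N-1})$, so
that $\alpha\beta=\varepsilon\beta\alpha$. The index $p=(a,b)$ runs over
$(\Z/N\Z)^2\smallsetminus\{0\}$. The matrices
\[
  J_p=\beta^a\alpha^{-b},\qquad J^p=N^{-1}J_p^{-1}
\]
form dual bases of $\g$, and $J^p$ is a scalar multiple of $J_{-p}$. They
satisfy
\begin{equation}\label{J}
\begin{gathered}
  \alpha J_p\alpha^{-1}=\varepsilon^aJ_p,\qquad
  \beta J_p\beta^{-1}=\varepsilon^bJ_p,\\
  [J^p,J_p]=0,\qquad J_{-p}\otimes J^{-p}=J^p\otimes J_p .
\end{gathered}
\end{equation}

For $\operatorname{Im}\tau>0$ put $\Lambda=\Z+\Z\tau$. Let $w_p(t)$ be the
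meromorphic function with poles only on $\Lambda$ such that
\begin{equation}\label{w}
  w_p(t+1)=\varepsilon^aw_p(t),\quad
  w_p(t+\tau)=\varepsilon^bw_p(t),\quad
  w_p(t)=\frac1t+r_p(t),
\end{equation}
where $r_p$ is holomorphic at $0$. It is given by \eqref{w-theta} and is
unique by Liouville's theorem. Uniqueness gives
\begin{equation}\label{odd}
  w_{-p}(t)=-w_p(-t).
\end{equation}

The base of the family of pointed elliptic curves is
\[
  S=\{(\tau;z_1,\dots,z_L)\mid \operatorname{Im}\tau>0,\ z_i\in\C,\
      z_i-z_j\notin\Lambda\text{ for }i\ne j\}.
\]
Let $t$ be the coordinate on the second factor of $S\times\C$, and let
$\widetilde D$ be the divisor $\bigcup_i\{t\in z_i+\Lambda\}$. We denote
by $\gout$ the sheaf on $S$ whose sections over $U$ are the $\g$-valued
meromorphic functions $F$ on $U\times\C$ with poles only on
$\widetilde D$ and
\begin{equation}\label{gout}
  F(t+1)=\alpha F(t)\alpha^{-1},\qquad F(t+\tau)=\beta F(t)\beta^{-1}.
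\end{equation}
By \eqref{J} and \eqref{w}, the Taylor expansion in $x$
\begin{equation}\label{F}
  J_p\,w_p(t-z_i-x)=\sum_{n\ge0}F_{p,i,n}(t)\,x^n
\end{equation}
defines sections $F_{p,i,n}$ of $\gout$. The section $F_{p,i,n}$ has
principal part $J_p(t-z_i)^{-n-1}$ at $z_i$ and is regular at $z_j$ for
$j\ne i$.

\subsection{Conformal coinvariants and conformal blocks}

Write $A[n]=A\otimes\xi^n$ in the affine Lie algebra
$\hat\g=\g\otimes\C((\xi))\oplus\C\hat k$. On a module of level $k$,
\begin{equation}\label{affine}
  [A[m],B[n]]=[A,B][m+n]+k\,m\,(A|B)\,\delta_{m+n,0}.
\end{equation}
We call a module \emph{smooth} if each vector is killed by
$\g\otimes\xi^m\C[[\xi]]$ for some $m$. The smoothness condition of
\cite{KT} implies this one.

Let $M_1,\dots,M_L$ be smooth modules of level $k\in\C$, and put
$\M=M_1\otimes\dots\otimes M_L\otimes\OS$. Let $\rho_i$ denote the action
on the $i$-th factor, extended $\OS$-linearly to
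$\g\otimes\OS((\xi))$. For $F\in\gout$ put
\[
  \rho(F)=\sum_{j=1}^L\rho_j\bigl(F(z_j+\xi)\bigr).
\]
This is a representation of $\gout$, since for $F,G\in\gout$ the residues
of the elliptic function $(\partial_tF|G)$ add up to zero.

\begin{defn}
The sheaves of \emph{conformal coinvariants} and \emph{conformal blocks}
are
\[
  \sCC(\M)=\M/\gout\M,\qquad
  \sCB(\M)=\mathcal Hom_{\OS}(\sCC(\M),\OS).
\]
We write $\equiv$ for congruence modulo $\gout\M$. For formal series it
is understood coefficient by coefficient.
\end{defn}

Let $V_i$ be a finite-dimensional irreducible $\g$-module, on which
$\g\otimes\C[[\xi]]$ acts through evaluation at $\xi=0$ and $\hat k$ acts
by $k$. The induced $\hat\g$-module $M_k(V_i)$ is the \emph{Weyl module}.
Put $V=\bigotimes_iV_i$.

\begin{prop}\label{prop:weyl}
If $M_i=M_k(V_i)$ for all $i$, then the inclusion $V\otimes\OS\subset\M$
induces $\sCC(\M)\cong V\otimes\OS$ and $\sCB(\M)\cong V^*\otimes\OS$.
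\end{prop}

\begin{proof}
A section of $\gout$ without poles is bounded in $t$, hence independent
of $t$, hence zero by \eqref{J} and \eqref{gout}. So the $F_{p,i,n}$ form
an $\OS$-basis of $\gout$. By the PBW theorem, the ordered monomials in
the $\rho_i(J_p[-n-1])$, $n\ge0$, applied to a basis of $V$ form a basis
of $\M$. Non-negative modes preserve the filtration by the length of
monomials. Therefore replacing each factor $\rho_i(J_p[-n-1])$ by
$\rho(F_{p,i,n})$ is a unitriangular change of basis. Thus
$\M\cong U_{\OS}(\gout)\otimes_\C V$ as a $\gout$-module, and the claim
follows.
\end{proof}

\section{The Sugawara field on coinvariants}
\label{s:sugawara}

In this section we prove \eqref{intro}. The level $k$ and the smooth
modules $M_i$ are arbitrary.

\subsection{Currents and Lax operators}

For $A\in\g$ put $A(x)=\sum_{n\in\Z}A[n]x^{-n-1}$. The \emph{Sugawara
field} is
\[
  S(x)=\frac12\sum_p\NO{J^p(x)J_p(x)}=\sum_{m\in\Z}S[m]x^{-m-2},
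\]
where the normal ordering places the larger mode on the right. Put
$\kappa=k+N$. On every smooth module of level $k$ one has
\cite[Lecture 10]{KR}
\begin{align}
  [S[m],A[n]]&=-\kappa\,n\,A[m+n],\label{SA}\\
  [S[m],S[n]]&=\kappa(m-n)S[m+n]
     +\kappa\,\frac{k\dim\g}{12}(m^3-m)\delta_{m+n,0}.\label{SS}
\end{align}

\begin{defn}
Taking Taylor expansions in $\xi$, we define the \emph{Lax operators}
\begin{align*}
  \ell_p(u)&=\sum_{j=1}^L\rho_j\bigl(J_p\otimes w_{-p}(u-z_j-\xi)\bigr),\\
  \ell^p(u)&=\sum_{j=1}^L\rho_j\bigl(J^p\otimes w_{p}(u-z_j-\xi)\bigr),
\end{align*}
and we put $H(u)=\frac12\sum_p\ell_p(u)\,\ell^p(u)$.
\end{defn}

Only non-negative modes occur here. By smoothness, for a germ $v\in\M$
the expression $H(u)v$ is a finite sum of germs of $\M$ multiplied by
functions $w_{-p}^{(m)}(u-z_j)\,w_p^{(n)}(u-z_i)$. Hence \emph{$H(u)v$ is
elliptic in $u$, with poles only at the points $z_i+\Lambda$}. In
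$\ell_p(z_i+x)$, $\ell^p(z_i+x)$ and $H(z_i+x)$ we take the Laurent
expansion at $x=0$ of each coefficient function.

\begin{lem}[Ward identity]\label{lem:ward}
For every $v\in\M$ and every $i$,
\[
  \rho_i(J_p(x))\,v\equiv\ell_p(z_i+x)\,v,\qquad
  \rho_i(J^p(x))\,v\equiv\ell^p(z_i+x)\,v .
\]
\end{lem}

\begin{proof}
Consider $\sum_j\rho_j\bigl(J_p\otimes w_p(z_j+\xi-z_i-x)\bigr)$.
Expanded first in $x$ and then in $\xi$, it is
$\sum_{n\ge0}\rho(F_{p,i,n})x^n$ by \eqref{F}. Expanded in the opposite
order, it is $-\ell_p(z_i+x)$ by \eqref{odd}. The order matters only for
the polar term $1/(\xi-x)$ of the summand $j=i$, whose two expansions
differ by $\sum_{n\in\Z}\xi^nx^{-n-1}$. Hence
\[
  \rho_i(J_p(x))=\ell_p(z_i+x)+\sum_{n\ge0}\rho(F_{p,i,n})\,x^n .
\]
This gives the first congruence. The second is a scalar multiple of the
first for $-p$.
\end{proof}

\subsection{The main congruence}

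\begin{prop}\label{prop:main}
For every $v\in\M$ and every $i$,
\[
  \rho_i(S(x))\,v\equiv H(z_i+x)\,v .
\]
\end{prop}

\begin{proof}
We omit $\rho_i$, and expand functions of $x-y$ in non-negative powers of
$y$. Since $[J^p,J_p]=0$, relation \eqref{affine} gives
$[J^p[m],J_p(y)]=k\,\partial_y(y^m)$. Consequently
\begin{align*}
  J^p(x)J_p(y)&=\NO{J^p(x)J_p(y)}+\frac{k}{(x-y)^2},\\
  [\ell^p(z_i+x),J_p(y)]&=k\,\partial_yw_p(x-y)
     =\frac{k}{(x-y)^2}-k\,r_p'(x-y).
\end{align*}
Now use Lemma \ref{lem:ward} twice, each time on the leftmost factor:
\begin{align*}
  J^p(x)J_p(y)v
  &\equiv\ell^p(z_i+x)J_p(y)v\\
  &=J_p(y)\,\ell^p(z_i+x)v+[\ell^p(z_i+x),J_p(y)]v\\
  &\equiv\ell_p(z_i+y)\,\ell^p(z_i+x)v+[\ell^p(z_i+x),J_p(y)]v .
\end{align*}
The terms $k/(x-y)^2$ on the two sides cancel, leaving
\[
  \NO{J^p(x)J_p(y)}\,v\equiv
  \ell_p(z_i+y)\,\ell^p(z_i+x)v-k\,r_p'(x-y)\,v .
\]
By smoothness, the exponents of $x$ and $y$ on both sides are bounded
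below. So we may put $y=x$, each resulting coefficient being a finite
sum. Summing over $p$ and using $\sum_pr_p'(0)=0$ (Lemma \ref{lem:sum}),
we obtain the proposition.
\end{proof}

We record the form of $H(u)$ for Weyl modules. Put
$\Omega^p_{ji}=\rho_j(J_p)\rho_i(J^p)$. By \eqref{J} its two factors
commute, also for $i=j$, and $\Omega^p_{ji}=\Omega^{-p}_{ij}$. Positive
modes kill $V$, so $H(u)$ acts on $V\otimes\OS$ by
\begin{equation}\label{H}
  H(u)=\frac12\sum_{i,j=1}^L\sum_p
       w_p(u-z_i)\,w_{-p}(u-z_j)\,\Omega^p_{ji}.
\end{equation}
The terms with $i=j$ have no residue, because $w_pw_{-p}$ is even. The
terms $(i,j,p)$ and $(j,i,-p)$ are equal. Hence, by \eqref{odd},
\begin{equation}\label{Hi}
  H_i:=\Res_{u=z_i}H(u)\,du
      =-\sum_{j\ne i}\sum_pw_p(z_j-z_i)\,\Omega^p_{ji}.
\end{equation}

\section{The critical level}
\label{s:critical}

Here we take $k=-N$ and Weyl modules, and we fix a point of $S$. The
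preceding sections apply with $\C$ in place of $\OS$. The operator
\eqref{H} generates the Hamiltonians of the XYZ Gaudin model:
\[
  H(u)=\sum_{i=1}^Lc_i\,\wp(u-z_i)+\sum_{i=1}^LH_i\,\zeta(u-z_i)+H_0 ,
\]
where $\wp$ and $\zeta$ are the Weierstrass functions of $\Lambda$ and
$c_i$ is the value of the Casimir operator $\frac12\sum_p\Omega^p_{ii}$ on
$V_i$. Choose numbers $\lambda_0,\dots,\lambda_L$ with
$\lambda_1+\dots+\lambda_L=0$, and let $q(u)$ be the same expression with
each $H_i$ replaced by $\lambda_i$. Write
$q(z_i+x)=\sum_mq_{i,m}x^{-m-2}$. Let $M^q$ be the quotient of
$\bigotimes_iM_{-N}(V_i)$ by the images of all the operators
$\rho_i(S[m])-q_{i,m}$, which are module maps by \eqref{SA}. The
following contains \cite[Corollary 2.3 and Theorem 2.4]{KT}.

\begin{thm}
The operators $H(u)$ on $V$ commute with one another. The space of
conformal coinvariants of $M^q$ is $V/\sum_{i=0}^L(H_i-\lambda_i)V$, and
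the space of conformal blocks is its dual.
\end{thm}

\begin{proof}
Since $\kappa=0$, the $\rho_i(S[m])$ induce commuting operators on the
space $V$ of coinvariants of $\bigotimes_iM_{-N}(V_i)$. By Proposition
\ref{prop:main} these are the Laurent coefficients of $H(u)$ at $z_i$,
which proves the first claim. It also follows that the coinvariants of
$M^q$ are the quotient of $V$ by the images of the Laurent coefficients
of $H(u)-q(u)$ at the points $z_i$. These coefficients have the same
linear span as $H_0-\lambda_0,\dots,H_L-\lambda_L$.
\end{proof}

\section{Flat connections}
\label{s:flat}

From now on $\kappa\ne0$. We first construct the connections for all
smooth modules and then specialize to Weyl modules.

\subsection{Vector fields and the connections}

Let $\mathcal V$ be the sheaf on $S$ of vector fields
\[
  X=\mu+f(t)\,\partial_t,\qquad
  \mu=\mu_0\partial_\tau+\sum_{i=1}^L\mu_i\partial_{z_i}\in\mathcal T_S,
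\]
where $f(t)=f(\tau;z;t)$ is meromorphic with poles only on $\widetilde D$
and
\begin{equation}\label{f}
  f(t+m\tau+n)=f(t)+m\mu_0\qquad(m,n\in\Z).
\end{equation}
Condition \eqref{f} says that $X$ is invariant under the maps
$t\mapsto t+m\tau+n$. Hence $\mathcal V$ is closed under the bracket, and
$XF\in\gout$ for $F\in\gout$. This is the sheaf
$\mathcal Vir^D_{\dot{\mathfrak X}}$ of \cite{KT}. The map $X\mapsto\mu$
is onto $\mathcal T_S$, because $\mathcal V$ contains, for every $i$,
\begin{equation}\label{lifts}
  \partial_{z_i}\qquad\text{and}\qquad
  \partial_\tau-\frac{E(t-z_i)}{2\pi\ii}\,\partial_t ,
\end{equation}
where $E=\theta_0'/\theta_0$; see \eqref{E}. This lift of $\partial_\tau$
is the one used in \cite{FW} and \cite{KT}.

In the coordinates $(\tau;z;\xi)$ with $\xi=t-z_i$ we have
$X=\mu+f_i(\xi)\partial_\xi$, where $f_i(\xi)=f(z_i+\xi)-\mu_i$. The
action of $X$ on $\M$ defined in \cite{KT} is
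\begin{equation}\label{P}
  P_X=\mu-\frac1\kappa\sum_{i=1}^L\Res_{x=0}f_i(x)\,\rho_i(S(x))\,dx ,
\end{equation}
where $\mu$ differentiates the factor $\OS$.

\begin{lem}\label{lem:rep}
For $X,Y\in\mathcal V$ and $F\in\gout$,
\[
  [P_X,\rho(F)]=\rho(XF),\qquad [P_X,P_Y]=P_{[X,Y]} .
\]
\end{lem}

\begin{proof}
In \eqref{P} the field $\xi^{m+1}\partial_\xi$ is represented by
$-S[m]/\kappa$. By \eqref{SA}, the bracket with this operator acts on
$\g\otimes\OS((\xi))$ as $\xi^{m+1}\partial_\xi$. The bracket with $\mu$
differentiates coefficients. This gives the first formula. For
$Y=\nu+g\,\partial_t$, relation \eqref{SS} gives in the same way
\[
  [P_X,P_Y]-P_{[X,Y]}
  =\frac{k\dim\g}{12\kappa}\sum_i\Res_{\xi=0}f_i'''g_i\,d\xi
  =-\frac{k\dim\g}{12\kappa}\sum_i\Res_{t=z_i}f''g'\,dt .
\]
The function $f''g'$ is elliptic by \eqref{f}, so the last sum is zero.
\end{proof}

\begin{thm}\label{thm:A}
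Let $M_1,\dots,M_L$ be smooth modules of level $k\ne-N$. For
$X=\mu+f\partial_t\in\mathcal V$, the operator $P_X$ induces an operator
$D_\mu$ on $\sCC(\M)$ which depends only on $\mu$. It sends the class of
$v\in\M$ to the class of
\begin{equation}\label{D}
  \mu(v)-\frac1\kappa\sum_{i=1}^L\Res_{u=z_i}(f(u)-\mu_i)\,H(u)v\,du .
\end{equation}
The operators $D_\mu$ form a flat connection on $\sCC(\M)$, and
$(D^*_\mu\Phi)(v)=\mu(\Phi(v))-\Phi(D_\mu v)$ defines a flat connection on
$\sCB(\M)$. Thus the action of $\mathcal V$ makes both sheaves
$\mathcal D_S$-modules.
\end{thm}

\begin{proof}
By the first formula of Lemma \ref{lem:rep}, $P_X$ preserves $\gout\M$.
By Proposition \ref{prop:main}, $P_Xv$ is congruent to \eqref{D}. If
$\mu=0$, then $f(u)H(u)v$ is elliptic and \eqref{D} vanishes by the
residue theorem. So the induced operator depends only on $\mu$, and by
\eqref{lifts} it is defined for every $\mu$. By \eqref{P} it is
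$\OS$-linear in $\mu$ and satisfies the Leibniz rule. Flatness is the
second formula of Lemma \ref{lem:rep}. Finally, the dual of a flat
connection is flat.
\end{proof}

\subsection{The elliptic KZ equations}

With the theta functions of Appendix \ref{s:theta}, put
\begin{equation}\label{Z}
  Z_p(x)=\frac{w_p(x)}{4\pi\ii}
  \left(\frac{\theta_p'(x)}{\theta_p(x)}
       -\frac{\theta_p'(0)}{\theta_p(0)}\right).
\end{equation}
The singularity at $x=0$ is removable, with
$4\pi\ii\,Z_p(0)=(\theta_p'/\theta_p)'(0)$.

\begin{lem}\label{lem:res}
If $\partial_\tau+f\partial_t\in\mathcal V$, then for all $i$ and $j$,
\[
  \sum_{l=1}^L\Res_{u=z_l}f(u)\,w_p(u-z_i)\,w_{-p}(u-z_j)\,du
  =-2Z_p(z_j-z_i).
\]
\end{lem}

\begin{proof}
Two choices of $f$ differ by an elliptic function, so they give the same
sum. We may therefore take $f(u)=-E(u-z_i)/(2\pi\ii)$, and then only
$z_i$ and $z_j$ contribute. Translate $z_i$ to $0$. For $x\notin\Lambda$
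we have near $u=0$
\begin{align*}
  E(u)w_p(u)&=u^{-2}+r_p(0)u^{-1}+O(1),\\
  w_{-p}(u-x)&=-w_p(x)+w_p'(x)u+O(u^2).
\end{align*}
Hence, by \eqref{logder},
\begin{multline*}
  \Bigl(\Res_{u=0}+\Res_{u=x}\Bigr)E(u)\,w_p(u)\,w_{-p}(u-x)\,du\\
  =w_p'(x)-r_p(0)w_p(x)+E(x)w_p(x)=4\pi\ii\,Z_p(x).
\end{multline*}
Taking $x=z_j-z_i$ proves the case $i\ne j$. For small $x$ the left side
is an integral over a fixed circle around $0$, so letting $x\to0$ proves
the case $i=j$.
\end{proof}

\begin{thm}\label{thm:B}
Let $M_i=M_k(V_i)$ with $k\ne-N$. On $\sCC(\M)=V\otimes\OS$,
\begin{align*}
  D_{\partial/\partial z_i}&=\frac{\partial}{\partial z_i}
   -\frac1\kappa\sum_{j\ne i}\sum_pw_p(z_j-z_i)\,\rho_j(J_p)\rho_i(J^p),\\
  D_{\partial/\partial\tau}&=\frac{\partial}{\partial\tau}
   +\frac1\kappa\sum_{i,j=1}^L\sum_pZ_p(z_j-z_i)\,\rho_j(J_p)\rho_i(J^p).
\end{align*}
On $\sCB(\M)=V^*\otimes\OS$, with $\rho_i^*$ the contragredient action,
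\begin{align*}
  D^*_{\partial/\partial z_i}&=\frac{\partial}{\partial z_i}
   +\frac1\kappa\sum_{j\ne i}\sum_p
     w_p(z_j-z_i)\,\rho^*_j(J_p)\rho^*_i(J^p),\\
  D^*_{\partial/\partial\tau}&=\frac{\partial}{\partial\tau}
   -\frac1\kappa\sum_{i,j=1}^L\sum_p
     Z_p(z_j-z_i)\,\rho^*_j(J_p)\rho^*_i(J^p).
\end{align*}
\end{thm}

\begin{proof}
Apply \eqref{D} to $v\in V\otimes\OS$. For $X=\partial_{z_i}$ it gives
$\partial_{z_i}+H_i/\kappa$, which is the first formula by \eqref{Hi}.
For $X=\partial_\tau+f\partial_t$, insert \eqref{H} and apply Lemma
\ref{lem:res} to each term; this gives the second. The last two follow
because the transpose of $\Omega^p_{ji}$ is
$\rho_j^*(J_p)\rho_i^*(J^p)$.
\end{proof}

\section{Concluding remarks}

\subsection*{The modulus direction as a period}
Suppose that all the $z_i$ lie inside the period parallelogram
$u_0+[0,1]+[0,1]\tau$. Integrating $fH$ around its boundary turns
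\eqref{D} into
\[
  D_{\partial/\partial\tau}=\partial_\tau
  +\frac{1}{2\pi\ii\,\kappa}\int_{u_0}^{u_0+1}H(u)\,du .
\]
The classical counterpart of this formula is known for Takasaki's
elliptic Schlesinger system \cite{Ta}; see \cite[\S2.2]{MS}.

\subsection*{Irregular singularities}
For a general smooth module, $H(u)$ has poles of higher order. Formula
\eqref{D} is then an elliptic analogue of the irregular Gaudin and KZ
operators studied in genus zero in \cite{FFT} and \cite{FR}.

\subsection*{Further properties}
The connection constructed here is the same as that of \cite{KT}, since
both are induced by \eqref{P}. The local freeness and the modular
invariance deduced from it in \cite[\S5]{KT} are separate statements,
which we have not reproved.

\appendix
\section{Theta functions and the functions $w_p$}
\label{s:theta}

For $p=(a,b)$ with $0\le a,b<N$, now allowing $p=0$, put $c=a/N-1/2$,
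$c'=1/2-b/N$ and
\[
  \theta_p(t)=\sum_{n\in\Z}
  \exp\bigl(\pi\ii\,(n+c)^2\tau+2\pi\ii\,(n+c)(t+c')\bigr).
\]
We use the following standard facts \cite[Chapter I]{Mu}. The function
$\theta_0$ is odd. The zeros of $\theta_p$ are simple and form the set
$(b-a\tau)/N+\Lambda$. Finally,
\[
  \theta_p(t+1)=e^{2\pi\ii\,c}\,\theta_p(t),\qquad
  \theta_p(t+\tau)=e^{-\pi\ii\,\tau-2\pi\ii\,(t+c')}\,\theta_p(t).
\]
It follows that for $p\ne0$ the function
\begin{equation}\label{w-theta}
  w_p(t)=\frac{\theta_0'(0)\,\theta_p(t)}{\theta_p(0)\,\theta_0(t)}
\end{equation}
satisfies \eqref{w}, and that $E=\theta_0'/\theta_0$ has poles only on
$\Lambda$ and satisfies
\begin{equation}\label{E}
  E(t+1)=E(t),\quad E(t+\tau)=E(t)-2\pi\ii,\quad E(t)=t^{-1}+O(t).
\end{equation}
The logarithmic derivative of \eqref{w-theta} and its constant term at
$t=0$ give
\begin{equation}\label{logder}
  \frac{w_p'}{w_p}+E=\frac{\theta_p'}{\theta_p},\qquad
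  r_p(0)=\frac{\theta_p'(0)}{\theta_p(0)}.
\end{equation}

The next identity is equivalent to \cite[Lemma A.1]{KT}, where it is
proved by means of modular forms.

\begin{lem}\label{lem:sum}
$\sum_{p\ne0}r_p'(0)=0$.
\end{lem}

\begin{proof}
The function $W=\sum_{p\ne0}w_p$ is $N\Lambda$-periodic with simple poles
on $\Lambda$. Its residue at $n+m\tau$ is
$\sum_{(a,b)\ne0}\varepsilon^{an+bm}$, which equals $N^2-1$ on $N\Lambda$
and $-1$ on the rest of $\Lambda$. The function $N\zeta(t/N)-\zeta(t)$ is
also $N\Lambda$-periodic and has the same poles and residues, so the two
differ by a constant. Since $\zeta(t)=t^{-1}+O(t^3)$, the coefficient of
$t$ in $W(t)$ is zero.
\end{proof}

\end{document}
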